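\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\Ta}{\Theta}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ts}{\tilde{\sigma}}
\newcommand{\nb}{\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Sharp conditions for IMCF in warped products]{Sharp conditions for the existence and convergence of inverse mean curvature flows in warped products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a warped product with warping function $h$ over an arbitrary closed manifold $N$. We show that all starshaped, mean convex hypersurfaces have smooth inverse mean curvature flows for all times if and only if $h''\geq 0$ wherever $h'>0$. Assuming only $h'>0$ and $h''\geq0$, we bound the mean curvature from below independently of its initial values, and we prove that the rescaled induced metrics converge. The limit is the metric of $N$ for all initial data if and only if $\int^\infty dr/(hh')=\infty$, and in that case we find the exact rate. No curvature condition is imposed on $N$.
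\end{abstract}
\maketitle

\section{Introduction}
The purpose of this article is to determine exactly in which warped products the inverse mean curvature flow of starshaped hypersurfaces exists for all times, and in which it approaches the slices after scaling.

Let $n\geq3$ and $m=n-1$. Let $(N,\sigma)$ be a closed connected Riemannian manifold of dimension $m$, and let $h$ be a smooth positive function on $\R^+=(0,\infty)$. We write $N\times_h\R^+$ for $N\times\R^+$ with the metric $dr^2+h^2(r)\sigma$. A hypersurface is \emph{starshaped} if it is the graph of a smooth function on $N$. It is \emph{mean convex} if its mean curvature $H$ with respect to the upward unit normal $\vec v$ is positive. Its inverse mean curvature flow $\Sigma_t=F(\Sigma,t)$ is the smooth solution of
\begin{equation}\label{imcf}
\frac{\partial F}{\partial t}=\frac{\vec v}{H},\qquad \Sigma_0=\Sigma .
\end{equation}

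In Euclidean space such flows are immortal and become round, by Gerhardt \cite{Ger90} and Urbas \cite{Urb90}. In hyperbolic space the rescaled metric need not become round, by Hung--Wang \cite{HW15}. Scheuer \cite{Sch17} treated convex warping functions over the round sphere, and Mullins \cite{Mul16} treated cones with $Ric_N>0$. Our starting point is the work of Zhou \cite{Zhou}, who proved three theorems for $h'>0$, $h''\geq0$.
\begin{enumerate}
\item[(a)] The flow exists for all times and stays starshaped and mean convex.
\item[(b)] If $h''>0$ and $Ric_N\geq(n-2)(h'^2-hh'')\sigma$, then $H$ has a lower bound independent of its initial values, as in Huisken--Ilmanen \cite{HI08} and Li--Wei \cite{LW17}.
\item[(c)] If $Ric_N>0$, $h'$ is bounded and $h''=O(h^{-1-\alpha})$ for some $\alpha>0$, then $e^{-t/m}h$ tends to a constant and $\Sigma_t$ becomes umbilic, at some exponential rate.
\end{enumerate}
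Later Scheuer \cite{Sch19} extended (a) to other speeds, still for $h''\geq0$. He also proved umbilicity estimates when $N$ has nonnegative sectional curvature, under conditions on $h''$ and $h'''$, and with $Ric_N>0$ if $h'$ is bounded. Choi--Daskalopoulos \cite{CD21} gave a maximum principle proof of the Euclidean estimate of \cite{HI08}, and Harvie--Wang \cite{HaW24} extended that estimate to asymptotically flat ends.

The paper is arranged in the following way. Section 2 collects the evolution equations. In Section 3 we prove the converse of (a) (Theorem \ref{thm:LT}). If $h'>0>h''$ at a single radius, then there are starshaped, mean convex hypersurfaces arbitrarily near that slice whose flows become singular in arbitrarily short time.

In Section 4 we remove both additional hypotheses from (b) and prove a gradient bound that is uniform in time (Theorem \ref{thm:lower}).

In Section 5 we prove that the rescaled metrics converge for every $N$ and every increasing convex $h$ (Theorem \ref{thm:asym}). The limit is $\sigma$ for all initial data exactly when
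\begin{equation}\label{div}
\int^\infty\frac{dr}{h(r)h'(r)}=\infty .
\end{equation}
The rate is then given by this integral and the first eigenvalue of $N$. Earlier proofs obtain the decay of the gradient from the positivity of $Ric_N$ or of $h''$. We compare the rescaled area density with a solution of the heat equation on $N$ instead. We also obtain umbilicity if $hh''=O(h'^2)$. Section 6 shows that umbilicity can fail if nothing is assumed about $h''$ beyond its sign.

\section{Preliminary Facts}
In this section $h$ is any smooth positive function. Throughout the paper $K\geq0$ is a constant with $Ric_N\geq-K\sigma$. The symbols $D$, $\dv$, $\Delta$ and all indices refer to $\sigma$.

\subsection{The geometry of graphs}
As in \cite{BHW16,Zhou}, let $z=\Phi(r)$ with $\Phi'=1/h$. The warped metric is $h^2$ times the product metric $dz^2+\sigma$. Put
\[
p(z)=h'(r),\qquad s(z)=m\log h(r)+\text{const},\qquad\text{so that}\quad p'=hh'',\quad s'=mp .
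\]
For a graph $z=\vp(x)$ let $\Ta=(1+|D\vp|^2)^{-1/2}$ and $\ts^{ij}=\sigma^{ij}-\Ta^2\vp^i\vp^j$. Its support function is $\omega=h\Ta$. Its metric and Weingarten map are
\begin{equation}\label{graph}
g_{ij}=h^2(\sigma_{ij}+\vp_i\vp_j),\qquad h^i_j=\frac{\Ta}{h}\bigl(p\,\delta^i_j-\ts^{ik}\vp_{kj}\bigr).
\end{equation}
Hence $\rho:=hH$ is given by
\begin{equation}\label{rho}
\rho=\Ta(mp-\ts^{ij}\vp_{ij})=mp\Ta-\dv(\Ta D\vp).
\end{equation}
For graphs, \eqref{imcf} is equivalent to
\begin{equation}\label{scalar}
\vp_t=\frac1{\rho\Ta}.
\end{equation}
A subscript $t$ denotes the derivative at fixed $x\in N$, while $\partial_t$ denotes the derivative along the normal trajectories. Recall that $|\Sigma_t|=e^t|\Sigma|$.

\subsection{Evolution equations}
We compute in the product metric. Let $\nu$, $B$, $\nb$ and $\Delta_\Sigma$ be the normal, shape operator, gradient and Laplacian of $\Sigma_t$ in this metric. Then $\Ta=\langle\nu,\partial_z\rangle$, $\rho=\operatorname{tr}B+mp\Ta$, and the normal speed is $S=1/\rho$. The Ricci curvature of the product satisfies $Ric(\nu,\nu)\geq-K(1-\Ta^2)$. Define
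\begin{gather*}
\Box=\rho^2\partial_t-\Delta_\Sigma-mp\langle\nb z,\nb\,\cdot\,\rangle,\qquad V=|B|^2+Ric(\nu,\nu)-mp'\Ta^2,\\
f=s(z)-t,\qquad y=\log|D\vp|,\qquad E=\rho^2-2mp\rho\Ta+m^2p^2 .
\end{gather*}
If $p>0$, then
\begin{equation}\label{E}
E\geq(\rho-mp)^2,\qquad E\geq m^2p^2(1-\Ta^2)=|\nb f|^2 .
\end{equation}

\begin{pro}\label{pro:ev}
Along \eqref{imcf} we have
\begin{equation}\label{ev}
\Box S=VS,\qquad \Box\Ta=(V+mp')\Ta,\qquad \Box f=-E-mp'(1-\Ta^2).
\end{equation}
If $\Sigma_t$ is starshaped, then at points where $D\vp\neq0$,
\begin{equation}\label{evy}
\Box y\leq K-mp'+(2\Ta^2-1)|\nb y|^2 .
\end{equation}
\end{pro}
\begin{proof}
The usual variation formulas are $\partial_tz=S\Ta$, $\partial_t\nu=-\nb S$ and $\partial_t\operatorname{tr}B=-\Delta_\Sigma S-(|B|^2+Ric(\nu,\nu))S$. Inserting them in $\rho^2\partial_tS=-\partial_t(\operatorname{tr}B+mp\Ta)$ gives the first identity.

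Since $\partial_z$ is parallel, we have $|\nb z|^2=1-\Ta^2$, $\Delta_\Sigma z=-\Ta\operatorname{tr}B$, $\nb\Ta=B(\nb z)$ and
\[
\Delta_\Sigma\Ta=\langle\nb\operatorname{tr}B,\nb z\rangle-(|B|^2+Ric(\nu,\nu))\Ta .
\]
With $\rho^2\partial_t\Ta=\langle\nb\rho,\nb z\rangle$ this gives the second identity. The same formulas give $\Box z=2\rho\Ta-mp$, and the third identity follows by the chain rule.

Finally $y=\frac12\log(\Ta^{-2}-1)$, so $\nb\Ta=-\Ta(1-\Ta^2)\nb y$ and
\[
\Box y=-\frac{|B|^2+Ric(\nu,\nu)}{1-\Ta^2}-mp'-(1-3\Ta^2)|\nb y|^2 .
\]
From $|\nb\Ta|^2\leq|B|^2(1-\Ta^2)$ we get $|B|^2\geq\Ta^2(1-\Ta^2)|\nb y|^2$, which proves \eqref{evy}.
\end{proof}

For a function $u$ on a graph, $\Delta_\Sigma u=\ts^{ij}u_{ij}+\Ta(\operatorname{tr}B)\vp^iu_i$ and $\partial_tu=u_t-S\Ta\vp^iu_i$. Thus
\begin{equation}\label{coord}
\Box u=\rho^2u_t-\ts^{ij}u_{ij}-2\rho\Ta\vp^iu_i .
\end{equation}
We use the maximum principle in the following form. The function $\max_{\Sigma_t}u$ is locally Lipschitz in $t$. For almost every $t$ its derivative equals $u_t$ at a maximum point, and there $\rho^2u_t\leq\Box u$.

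\subsection{Comparison with slices}
The next facts are standard. The last one is the calibration argument of \cite{HI01}.

\begin{lem}\label{lem:slice}
Let $\Sigma_t$ be a smooth solution of \eqref{imcf} with $\Sigma$ starshaped and mean convex.
\begin{enumerate}
\item Every $\Sigma_t$ is starshaped.
\item As long as $h'>0$ on $\Sigma_t$, $\min f$ is nondecreasing and $\max f$ is nonincreasing.
\item If $\Sigma\subset\{r\leq r_1\}$ and some $\Sigma_t$ lies in $\{r\geq r_1\}$, then $|\Sigma|\leq|N|h(r_1)^m$.
\end{enumerate}
\end{lem}
\begin{proof}
The equation for $\Ta$ is linear, with bounded coefficients on compact time intervals, so $\Ta$ stays positive. The projections $\Sigma_t\to N$ then form a continuous family of coverings, and so they are one-sheeted. This proves (1).

At a minimum of $\vp$ we have $\Ta=1$ and $\rho\leq mp$, so $f_t=mp/\rho-1\geq0$. The reverse holds at a maximum. This proves (2).

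The normals $\vec v$ form a unit vector field of divergence $H>0$ on the region swept out by the flow. The divergence theorem between $\Sigma$ and $\{r=r_1\}$ gives (3).
\end{proof}

\section{Long time existence}
In this section we characterize the warping functions for which the flow never becomes singular.

\begin{theorem}\label{thm:LT}
Let $h$ be any smooth positive function on $\R^+$. The flow \eqref{imcf} of every starshaped, mean convex hypersurface in $N\times_h\R^+$ exists smoothly for all times if and only if
\begin{equation}\label{iff}
h''(r)\geq0\quad\text{whenever}\quad h'(r)>0 .
\end{equation}
More precisely, suppose $h'(r_0)>0>h''(r_0)$ and let $\ve>0$. Then there is a starshaped, mean convex hypersurface whose maximal smooth flow stays in $\{r_0\leq r<r_0+\ve\}$ and exists for a time less than $\ve$.
\end{theorem}

\begin{Rem}
Sufficiency is due to Zhou, and only necessity is new. Scheuer \cite{Sch19} points out that $h''\geq0$ cannot simply be dropped, because in the sphere the flow has a finite lifetime. There even the slices stop at the equator. The obstruction in Theorem \ref{thm:LT} is local, and it is present also when all slices flow forever.
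\end{Rem}

\subsection{Mean convex graphs of large area}
Suppose $h'>0>h''$ on $[r_0,r_1]$. Normalize $\Phi(r_0)=0$ and put $b=\Phi(r_1)$, $W(z)=h^m$ and $I=\int_0^bW\,dz$. Since $W'=mpW$ and $p$ is strictly decreasing, $W(b)<W(0)+mp(0)I$. So we can fix constants $\Gamma$ and $W_1$ with
\begin{equation}\label{gap}
0<\Gamma<mp(0),\qquad W(b)<W_1<W(0)+\Gamma I .
\end{equation}
We will attach many thin fingers of height $b$ to the slice $z=0$ through catenoidal necks. Mean convexity allows the fingers to have total perimeter nearly $\Gamma|N|$.

\begin{lem}\label{lem:finger}
There is $R_0>0$ such that every geodesic ball $B_R\subset N$ of radius $R<R_0$ carries a function $\vp\in C_c^\infty(B_R)$, $0\leq\vp\leq b$, whose graph over $B_R$ is mean convex and has area at least $W_1|B_R|$.
\end{lem}
\begin{proof}
Fix $\delta\in(0,\frac14)$ so small that
\[
W(0)+\theta\Gamma I>W_1,\qquad\text{where}\quad\theta=(1-\delta)^{m-1}\bigl((1-\delta)^m-(2\delta)^m\bigr).
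\]
All error terms below refer to $R\to0$ and are uniform in the center. Let $d$ be the distance to the center and let $J(d)=d^{m-1}e^{-d}$. Since $\Delta d=(m-1)/d+O(d)$ and $m\geq2$, for small $R$ we have
\begin{equation}\label{J}
\Delta d\geq J'/J\geq 1/(2d)\qquad(0<d\leq R).
\end{equation}

Choose $\chi\in C_c^\infty(\delta R,R)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[2\delta R,(1-\delta)R]$. Set
\[
u_0(d)=\frac{\Gamma}{J(d)}\int_d^R\chi J .
\]
On $[\delta R,R]$ we have $u_0=O(R)$, so we may assume $u_0\leq\frac12$ there. On $(0,\delta R]$ we have $u_0=J(d_0)/J(d)$, where $d_0\in(0,\delta R)$ is defined by $J(d_0)=\Gamma\int_0^R\chi J$. Note that $d_0=O(R^{m/(m-1)})=o(R)$.

For $0<\alpha\leq\frac14$ choose smooth, concave, nondecreasing functions $\beta_\alpha$, depending continuously on $\alpha$, with $\beta_\alpha(x)=x$ for $x\leq1-2\alpha$ and $\beta_\alpha(x)=1-\alpha$ for $x\geq1$. Let $\chi_1$ be smooth and nondecreasing, equal to $0$ for $d\leq(1-\delta)d_0$ and to $1$ for $d\geq(1-\delta/2)d_0$. Define
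\[
u=\chi_1\,\beta_\alpha(u_0),\qquad \vp(d)=\int_d^R\frac{u}{\sqrt{1-u^2}} .
\]
Then $\vp$ is smooth, constant near the center, and zero near $\partial B_R$. The height $\vp(0)$ is at most $2R$ for $\alpha=\frac14$ and tends to infinity as $\alpha\to0$. Choose $\alpha$ so that $\vp(0)=b$. By \eqref{J} we have $u^2\leq u_0^2\leq d_0/d$ on $[d_0,\delta R]$. Therefore
\begin{equation}\label{neck}
\vp(d_0)\leq\int_{d_0}^R\sqrt{\frac{d_0}{x-d_0}}\,dx+R\leq3R .
\end{equation}

By \eqref{rho} and \eqref{J},
\[
\rho=mp(\vp)\sqrt{1-u^2}+u'+u\Delta d\geq mp(\vp)\sqrt{1-u^2}+(Ju)'/J .
\]
On $(0,\delta R]$, concavity gives $(J\beta_\alpha(u_0))'=J'\bigl(\beta_\alpha(u_0)-u_0\beta_\alpha'(u_0)\bigr)\geq0$. Hence $(Ju)'\geq0$ and $\rho>0$ there. On $[\delta R,R]$ we have $u=u_0$, so $\rho\geq mp(0)-\Gamma-o(1)>0$. Thus the graph is mean convex.

Its area is $\int_{B_R} W(\vp)\sqrt{1+|D\vp|^2}$. The region $d\geq d_0$ contributes at least $(1-o(1))W(0)|B_R|$. By \eqref{neck} and the coarea formula, the annulus $(1-\delta)d_0\leq d\leq d_0$ contributes at least
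\[
(1-o(1))\,|\mathbb S^{m-1}|\,(1-\delta)^{m-1}d_0^{m-1}\int_{3R}^bW\,dz\geq(1-o(1))\,\theta\Gamma I\,|B_R| .
\]
Here we used $d_0^{m-1}\geq J(d_0)=\Gamma\int\chi J$. The lemma follows from the choice of $\delta$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:LT}}
\begin{proof}
Assume \eqref{iff}. Then $\{h'>0\}$ is empty or an interval $(r_*,\infty)$. At the lowest point of a mean convex graph we have $0<\rho\leq mp$, so the graph lies in $\{r>r_*\}$. After a translation of $r$, statement (a) of the introduction \cite[Theorem 3.1]{Zhou} gives long time existence.

Now let $h'(r_0)>0>h''(r_0)$. We may assume that $h'>0>h''$ on $[r_0,r_0+\ve]$. Choose $r_1\in(r_0,r_0+\ve)$ so that
\[
t_1:=m\log\frac{h(r_1)}{h(r_0)}<\ve,\qquad h(r_1)e^{t_1/m}<h(r_0+\ve).
\]
We fill $N$ with the cells of Lemma \ref{lem:finger}, in the manner of the coated sphere assemblages of \cite{HS62}. By Vitali's covering theorem there are finitely many disjoint balls of radii less than $R_0$ whose total volume exceeds $|N|W(b)/W_1$. Define $\vp$ by Lemma \ref{lem:finger} on each ball, and put $\vp=0$ elsewhere. Its graph $\Sigma$ is smooth and mean convex, and
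\[
\Sigma\subset\{r_0\leq r\leq r_1\},\qquad |\Sigma|>|N|h(r_1)^m .
\]

Let $[0,T)$ be the maximal interval of its flow. By Lemma \ref{lem:slice}(2) and continuity, for $t\in[0,T)\cap[0,t_1]$ the flow stays below $r_0+\ve$ and satisfies $h(r_0)e^{t/m}\leq h\leq h(r_1)e^{t/m}$. If $T>t_1$, then $\Sigma_{t_1}\subset\{r\geq r_1\}$, which contradicts Lemma \ref{lem:slice}(3). Hence $T\leq t_1<\ve$.
\end{proof}

\section{High regularity when $h''(r)\geq0$}
From now on we assume
\begin{equation}\label{convex}
h'>0,\qquad h''\geq0\qquad\text{on }\R^+ .
\end{equation}
Let $\Sigma_t$, $t\in[0,\infty)$, be the flow of a starshaped, mean convex hypersurface $\Sigma$. The function $P(t)=\min_{\Sigma_t}h'$ is positive and nondecreasing.

\begin{theorem}\label{thm:lower}
Assume \eqref{convex}, and let $0<R_1\leq\omega\leq R_2$ on $\Sigma$. There are positive constants $\Ta_0$ and $c$, depending only on $n$ and on upper bounds for $R_2/R_1$ and $K/P(0)^2$, such that on $\Sigma_t$
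\[
\Ta\geq\Ta_0,\qquad hH\geq c\,P(t_0)\min\{(t-t_0)^{1/2},1\}\qquad(t\geq t_0\geq0).
\]
In particular $H\geq cP(0)R_2^{-1}e^{-t/m}\min\{t^{1/2},1\}$.
\end{theorem}

\begin{Rem}
The last inequality has the form of the Euclidean estimate of \cite{HI08}. Weighting the gradient by a function of the height is the classical Bernstein device. The use of the maximum principle for the bound on $H$ follows \cite{CD21}. The term $-E$ in \eqref{ev} is what absorbs the curvature of $N$, uniformly in time.
\end{Rem}

\begin{proof}
At the extrema of $r$ we have $\omega=h$. So $R_1\leq h\leq R_2$ on $\Sigma$, and by Lemma \ref{lem:slice} the function $f$ stays in a fixed interval of length $m\log(R_2/R_1)$. Put $\Lambda=1+4K/(mP(0))^2$.

Where $|D\vp|\geq1$ we have $\Ta^2\leq\frac12$. There \eqref{E}--\eqref{evy} give
\[
\Box(y+\Lambda f)\leq K-\tfrac12\Lambda m^2p^2<0 .
\]
Initially $|D\vp|\leq R_2/R_1$. By the maximum principle $|D\vp|\leq(R_2/R_1)^{1+m\Lambda}$ for all times, which gives $\Ta_0$.

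Next let
\[
\zeta=\tfrac12\Ta_0\,e^{\Lambda(f-\max_\Sigma f)},\qquad v=\Ta-\zeta,\qquad Q=v/S=\rho v .
\]
Then $\zeta\geq\zeta_0:=\frac12\Ta_0(R_1/R_2)^{m\Lambda}$ and $\frac12\Ta_0\leq v\leq1$. Also $\Box\zeta\leq-\Lambda E\zeta$ and $V\geq-K-mp'\Ta^2$. Hence
\[
(\Box-V)v\geq mp'\Ta(1-\Ta\zeta)+(\Lambda E-K)\zeta\geq(\Lambda E-K)\zeta .
\]
Since $\Box S=VS$, we have $\Box Q=\rho(\Box-V)v+2\langle\nb\log S,\nb Q\rangle$. At a spatial minimum of $Q$ this yields
\[
(Q^2)_t\geq2v\zeta(\Lambda E-K).
\]
Suppose $t\geq t_0$ and $Q\leq\frac14m\Ta_0P(t_0)$ at this point. Then $\rho\leq mp/2$, so $E\geq m^2p^2/4$ and $\Lambda E-K\geq m^2p^2/4$. Thus $(Q^2)_t\geq\frac14\Ta_0\zeta_0m^2P(t_0)^2$. It follows that
\[
\rho^2\geq Q^2\geq m^2P(t_0)^2\min\Bigl\{\frac{\Ta_0\zeta_0}{4}(t-t_0),\frac{\Ta_0^2}{16}\Bigr\}.
\]
The last assertion follows from $h\leq R_2e^{t/m}$.
\end{proof}

\section{Long time behaviors}
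By Lemma \ref{lem:slice}, $|\Sigma_t|/|N|$ lies between the minimum and the maximum of $h^m$ on $\Sigma_t$. So there is a unique $\bar r(t)$ with $|N|h(\bar r(t))^m=|\Sigma_t|$. Write $\Sigma_t$ as the graph of $r(x,t)$ and put
\[
U(x,t)=\Bigl(\frac{h(r(x,t))}{h(\bar r(t))}\Bigr)^m,\qquad \tau(t)=\frac1m\int_{\bar r(0)}^{\bar r(t)}\frac{dr}{hh'} .
\]
The induced metric, rescaled to have volume $|N|$, is $U^{2/m}(\sigma+d\vp\otimes d\vp)$. Let $\lambda_1$ be the first positive eigenvalue of $-\Delta$ on $N$.

\begin{theorem}\label{thm:asym}
Assume \eqref{convex}, and let $\Sigma$ be starshaped and mean convex. The following hold uniformly on $N$ as $t\to\infty$.
\begin{enumerate}
\item $|D\vp|\to0$, and $U$ converges to a positive Lipschitz function $U_\infty$ of mean value $1$. Thus the rescaled metrics converge to $U_\infty^{2/m}\sigma$.
\item If \eqref{div} holds, then $U_\infty=1$. More precisely,
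\[
U=1+e^{-\lambda_1\tau(t)}\bigl(\psi+o(1)\bigr),\qquad|D\vp|=O(e^{-\lambda_1\tau(t)}),
\]
where $\Delta\psi=-\lambda_1\psi$. There are initial hypersurfaces with $\psi\neq0$.
\item If \eqref{div} fails, then as $\Sigma$ varies the limits $U_\infty$ are uniformly dense in the set of positive continuous functions of mean value $1$.
\item If $hh''=O(h'^2)$ as $r\to\infty$, then
\[
\frac{|D^2\vp|}{h'}+\Bigl|\frac h{h'}h^i_j-\delta^i_j\Bigr|\to0 .
\]
If also \eqref{div} holds, this quantity is $O(e^{-\lambda_1\tau(t)})$.
\end{enumerate}
\end{theorem}

\begin{Rem}
If $h'$ is bounded, then $\tau(t)\geq t/(m\sup h')^2$. So Theorem \ref{thm:asym} contains \cite[Theorem 5.1]{Zhou}, and it applies to the cone over any $N$. For $h=r(\log r)^\alpha$ near infinity, with $\alpha>0$, condition \eqref{div} holds exactly when $\alpha\leq\frac12$. Thus neither $Ric_N>0$ nor the boundedness of $h'$ is needed for convergence to the slices; compare \cite[Remark 5.4]{Zhou}.

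An equivalent form of \eqref{div} appears in Scheuer \cite{Sch17} as a sufficient condition. There $N$ is the round sphere, $h'''$ is controlled, and $hh''\leq c_1h'^2\leq c_2(hh''+1)$. Under this pinching, \eqref{div} holds only if $h'$ is bounded.
\end{Rem}

Normalize $s$ to vanish at $\bar r(0)$. Then $s=t$ at $\bar r(t)$, $U=e^f$, and $\min f\leq0\leq\max f$ at every time. Regard
\[
a=(mp)^{-2}
\]
as a function of $s$. It is nonincreasing, and $\tau'(t)=a(t)$. Put
\[
\ve(t)=\osc f(\cdot,t),\qquad\eta(t)=\max|D\vp(\cdot,t)| .
\]
By Lemma \ref{lem:slice}, $\ve$ is nonincreasing. We fix a positive number $\ve_0\geq\ve(0)$. The symbol $\|\cdot\|$ denotes the supremum norm on $N$.

\subsection{A gradient estimate}
\begin{lem}\label{lem:grad}
There is $C=C(n,K,\Ta_0)$ such that for all $t_0\geq0$ and $L\geq1$,
\[
\eta(t_0+L)\leq C\ve(t_0)\bigl(L^{-1/2}+P(t_0)^{-1}\bigr).
\]
\end{lem}
\begin{proof}
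We may assume $\ve=\ve(t_0)>0$. Let $f_-=\min f(\cdot,t_0)$ and
\[
G(f)=-\log\Bigl(5-\bigl(1+(f-f_-)/\ve\bigr)^2\Bigr).
\]
For $t\geq t_0$ we have $\frac14\leq e^G\leq1$, $G'\geq1/(2\ve)$ and $G''-G'^2\geq1/(2\ve^2)$. Let $Z=y+G(f)$ and $\gamma(t)=\max e^Z$, so that $\gamma\leq\eta\leq4\gamma$. At a spatial maximum of $Z$ we have $\nb y=-G'\nb f$ and $1-\Ta^2\geq\Ta_0^2\gamma^2$. There Proposition \ref{pro:ev} gives
\[
\rho^2Z_t\leq K-G'E-(G''-G'^2)|\nb f|^2\leq K-\frac{E}{2\ve}-\frac{m^2p^2\Ta_0^2\gamma^2}{2\ve^2}.
\]
Choose $C_1>0$ so that half of the last term absorbs $K$ whenever $\gamma>C_1\ve/P(t_0)$. If $\rho\geq2mp$ we use $E\geq\rho^2/4$, and otherwise we use the remaining half of the last term. So, while $\gamma>C_1\ve/P(t_0)$,
\[
\frac{\gamma'}{\gamma}\leq-c\min\Bigl\{\frac1\ve,\frac{\gamma^2}{\ve^2}\Bigr\},\qquad\text{and hence}\qquad\frac{d}{dt}\Bigl(\frac{\ve^2}{2\gamma^2}-\ve\log\gamma\Bigr)\geq c .
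\]
If $\gamma(t_0+L)\leq C_1\ve/P(t_0)$, we are done. Otherwise $\gamma$ is above this threshold on all of $[t_0,t_0+L]$. Then $x=\ve/\gamma(t_0+L)$ satisfies $cL\leq x^2/2+\gamma(t_0)x$. Since $\gamma(t_0)\leq1/\Ta_0$ and $L\geq1$, we get $x\geq c'\sqrt L$.
\end{proof}

\subsection{Comparison with the heat equation}
We use the following standard estimates for the heat semigroup of a closed manifold. They hold for all $\vt>0$, with $C=C(N)$:
\begin{equation}\label{heat}
\|D^je^{\vt\Delta}u\|\leq C\vt^{-j/2}\osc u\quad(j=1,2),\qquad\|e^{\vt\Delta}u-u\|\leq C\vt^{1/2}\|Du\| .
\end{equation}
If $u$ has mean zero and $\Pi$ is the projection onto the $\lambda_1$-eigenspace, then
\begin{equation}\label{spec}
\|e^{\lambda_1\vt}e^{\vt\Delta}u\|\leq C\|u\|,\qquad \lim_{\vt\to\infty}\|e^{\lambda_1\vt}e^{\vt\Delta}u-\Pi u\|=0 .
\end{equation}
The next estimate is the main step. Its constant does not depend on $h$ or on the length of the time interval.

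\begin{pro}\label{pro:heat}
Let $t_0\geq0$, $\ve=\ve(t_0)$, $A=\max_{\Sigma_{t_0}}a$ and $\ell=A^{1/2}\|Df(\cdot,t_0)\|$. There is $C=C(N,\ve_0)$ such that for all $t\geq t_0$,
\[
\bigl\|U(\cdot,t)-e^{(\tau(t)-\tau(t_0))\Delta}U(\cdot,t_0)\bigr\|\leq C(\ve\ell)^{2/3}.
\]
\end{pro}
\begin{proof}
We may assume $\ve>0$. Define $R$ by $\ell R=\ve^2/R^2=(\ve\ell)^{2/3}$, and put
\[
\vt(t)=AR^2+\tau(t)-\tau(t_0),\qquad g=\log\bigl(e^{\vt\Delta}U(\cdot,t_0)\bigr).
\]
Then $g_t=a(t)(\Delta g+|Dg|^2)$. By \eqref{heat},
\[
m|D^2g|+|Dg|^2\leq\mu(t):=\frac{C\ve}{\vt(t)},\qquad|Dg|^2\leq\kappa^2:=\frac{C\ve^2}{AR^2}.
\]
Also $\|f-g\|\leq C\ell R$ at time $t_0$, and $\|e^g-e^{(\tau(t)-\tau(t_0))\Delta}U(\cdot,t_0)\|\leq C\ell R$ for all $t\geq t_0$.

The left side of the asserted inequality is always at most $C\ve$. This settles the case $A\mu(t_0)>\frac12$, because then $\ve\leq C\ve^2/R^2$. So we assume $A\mu\leq\frac12$. It suffices to prove $\|f-g\|\leq C(\ell R+\ve^2/R^2)$ at a given time $t_1>t_0$.

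\emph{Two height functions.} Let $f_-\leq0\leq f_+$ be the extreme values of $f(\cdot,t_0)$. For $t\in[t_0,t_1]$ the flow lies in the slab $t_0+f_-\leq s\leq t_1+f_+$, which we write as $z_0\leq z\leq z_1$. Given a smooth positive function $\xi$ on $[z_0,z_1]$, let
\[
\zeta(z)=s(z_0)+\int_{z_0}^z\frac1\xi,\qquad w=\zeta(\vp)-t .
\]
Then $\vp_t=\xi(1+w_t)>0$, $\vp_i=\xi w_i$ and $\vp_{ij}=\xi w_{ij}+\xi\xi'w_iw_j$. So \eqref{rho} and \eqref{scalar} become
\begin{equation}\label{w}
\frac{1+\xi^2|Dw|^2}{1+w_t}+\xi^2\ts^{ij}w_{ij}=mp\xi-\xi^2\xi'\Ta^2|Dw|^2 .
\end{equation}

Our first choice is $\xi=1/(mp)$. Then $w=f$, and the right side of \eqref{w} is at least $1$.

Our second choice is the solution of
\[
\kappa^2\xi^2\xi'=mp\xi-1,\qquad\xi(z_1)=1/(mp(z_1)),
\]
solved backwards from $z_1$. Since $p$ is nondecreasing, the constant $1/(mp(z_1))$ is a lower barrier and $1/(mp)$ is an upper barrier. Hence $\xi$ exists on $[z_0,z_1]$, with $mp\xi\leq1$ and $\xi'\leq0$. For this choice the right side of \eqref{w} is at most $1$ wherever $|Dw|\leq\kappa$. Moreover $(\zeta-s)'=1/\xi-mp=-\kappa^2\xi\xi'$, so
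\begin{equation}\label{loss}
\begin{gathered}
0\leq w-f\leq\tfrac12\kappa^2A\leq C\ve^2/R^2,\\
\int_{z_0}^{z_1}(a-\xi^2)\,mp\,dz\leq2A\int_{z_0}^{z_1}\Bigl(\frac1\xi-mp\Bigr)dz\leq\kappa^2A^2\leq C\ve A .
\end{gathered}
\end{equation}
These bounds are trivially true for the first choice.

In either case regard $\xi$ as a nonincreasing function of $s$, and let $b(t)=a(t+f_-)-\xi^2(t+f_+)$. By monotonicity and \eqref{loss},
\begin{equation}\label{b}
|\xi^2-a(t)|\leq b(t)\ \text{ on }\Sigma_t,\qquad\int_{t_0}^{t_1}b\,dt\leq \ve A+\kappa^2A^2\leq C\ve A .
\end{equation}

\emph{The comparison.} For the first choice consider a spatial maximum of $w-g$. For the second choice consider a spatial minimum. At this point $Dw=Dg$. Put $X=\xi^2\ts^{ij}g_{ij}$ and $Y=\xi^2|Dg|^2=|D\vp|^2$, where $g_{ij}$ now denotes the Hessian of $g$. Then
\[
|X|+Y\leq\xi^2\mu\leq\tfrac12,\qquad|X-\xi^2\Delta g|\leq\xi^4\mu^2 .
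\]
By \eqref{w} we have $w_t\leq(X+Y)/(1-X)$ in the first case, and the reverse inequality in the second. Since $\xi^4\leq A(a(t)+b)$,
\[
\Bigl|\frac{X+Y}{1-X}-g_t\Bigr|\leq b\mu+3\xi^4\mu^2\leq3b\mu+3Aa(t)\mu^2 .
\]
By \eqref{b} and $d\vt=a(t)\,dt$, the integral of the right side over $[t_0,t_1]$ is at most
\[
C\ve A\mu(t_0)+CA\ve^2\int_{AR^2}^\infty\frac{d\vt}{\vt^2}\leq\frac{C\ve^2}{R^2}.
\]
The first choice now bounds $f-g$ from above at time $t_1$. The second choice, together with \eqref{loss}, bounds it from below.
\end{proof}

\subsection{The proof of Theorem \ref{thm:asym}}
Call a time $t\geq\ve_0$ \emph{regular} if $a(t-\ve_0)\leq e^{8\ve_0}a(t+\ve_0)$. On $\Sigma_t$ we have $|s-t|\leq\ve_0$ and $|D\vp|=a^{1/2}|Df|$. Therefore
\begin{equation}\label{reg}
\ell\leq e^{4\ve_0}\eta(t_0)\qquad\text{if $t_0$ is regular.}
\end{equation}
There are arbitrarily large regular times. Otherwise $a(s)=O(e^{-4s})$, and $dr/ds=ha^{1/2}=O(e^{s/m-2s})$ would be integrable, although $r\to\infty$. At an irregular time we have $a(t)\leq C\bigl(a(t-\ve_0)-a(t+\ve_0)\bigr)$. So the irregular times have finite measure with respect to $d\tau=a(t)\,dt$.

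\subsubsection{The first step: convergence}
Suppose $h'$ is unbounded. Lemma \ref{lem:grad} with $L=t_0$ gives $\eta\to0$. For fixed $t_0$, the function $e^{(\tau(t)-\tau(t_0))\Delta}U(\cdot,t_0)$ converges uniformly as $t\to\infty$, and its limit is constant if \eqref{div} holds. Apply Proposition \ref{pro:heat} and \eqref{reg} at larger and larger regular times $t_0$. It follows that $U$ converges uniformly, and that $U_\infty$ is constant if \eqref{div} holds.

Suppose $h'$ is bounded, so that \eqref{div} holds. By \eqref{rho}, \eqref{scalar} and the inequality $x+1/x\geq2$,
\[
f_t\geq\frac{mp}{\rho}-1\geq1-\frac{\rho}{mp}=1-\Ta+\frac{\dv(\Ta D\vp)}{mp}.
\]
Since $p'\geq0$, integration by parts gives $\frac d{dt}\int_Nf\geq\int_N(1-\Ta)$. The functions $f$, $D\vp$ and $Df=mpD\vp$ are uniformly bounded. Hence $Df\to0$ in $L^2$ along a sequence of times. By the Arzel\`a--Ascoli theorem $\ve\to0$ along this sequence, and by monotonicity $\ve(t)\to0$. So $U\to1$, and $\eta\to0$ by Lemma \ref{lem:grad}.

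In both cases $\int_NU/\Ta=|N|$ shows that $U_\infty$ has mean value $1$.

\subsubsection{The second step: the case where \eqref{div} fails}
Let $q=|D\vp|/\vp_t$, so that $\log q=y+\log\Ta-\log S$. We have $\nb\log\Ta=-(1-\Ta^2)\nb y$. At a positive spatial maximum of $q$ it follows that $\nb\log S=\Ta^2\nb y$. There Proposition \ref{pro:ev} gives
\[
\Box\log q\leq K+\bigl(2\Ta^2-1+(1-\Ta^2)^2-\Ta^4\bigr)|\nb y|^2=K .
\]
By Theorem \ref{thm:lower}, $\rho^{-2}\leq Ca(t-1-\ve_0)$ for large $t$, and this is integrable. Hence $q$ is bounded. For large $z$ define $T_z(x)$ by $\vp(x,T_z(x))=z$. Then $|DT_z|=q$, and $s(z)-T_z(x)=f(x,T_z(x))$ tends to $\log U_\infty(x)$ as $s(z)\to\infty$. So $U_\infty$ is Lipschitz, which completes (1).

For (3), let $f_0\in C^\infty(N)$ be such that $e^{f_0}$ has mean value $1$. Consider the graphs $m\log h(r(x))=f_0(x)+c$ as $c\to\infty$. Since \eqref{div} fails, $h'$ is unbounded, and so $a\to0$ on these graphs. They are mean convex for large $c$, because $p'\geq0$ gives
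\[
\frac{\rho}{mp\Ta}\geq1-a\,\ts^{ij}(f_0)_{ij}.
\]
For these initial data, $\eta(0)$, $\tau(\infty)$ and the number $\ell$ at $t_0=0$ all tend to zero, and $U(\cdot,0)\to e^{f_0}$. Proposition \ref{pro:heat} gives $U_\infty\to e^{f_0}$ uniformly. This proves (3).

\subsubsection{The third step: the rate}
Assume \eqref{div}. For all $j$ larger than some $j_0$ we can choose regular times $t_j$ with
\[
2j\,a(0)\leq\tau_j:=\tau(t_j)\leq(2j+1)a(0).
\]
Then $a(0)\leq\tau_{j+1}-\tau_j\leq3a(0)$ and $t_{j+1}-t_j\geq1$. Write $\ve_j=\ve(t_j)$. Lemma \ref{lem:grad} gives $\eta(t_j)\leq C\ve_{j-1}$. By Proposition \ref{pro:heat} and \eqref{reg},
\begin{equation}\label{step}
\|U(\cdot,t)-e^{(\tau(t)-\tau_j)\Delta}U(\cdot,t_j)\|\leq C\ve_{j-1}^{4/3}\qquad(t\geq t_j).
\end{equation}
Letting $t\to\infty$, we see that the mean of $U(\cdot,t_j)$ is $1+O(\ve_{j-1}^{4/3})$.

Let $u_j$ be $U(\cdot,t_j)$ minus its mean. Then $\|u_j\|$ is comparable to $\ve_j$. By \eqref{step}, for $j\geq k>j_0+1$,
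\begin{equation}\label{duh}
u_j=e^{(\tau_j-\tau_k)\Delta}u_k+\sum_{i=k}^{j-1}e^{(\tau_j-\tau_{i+1})\Delta}e_i ,
\end{equation}
where $e_i$ has mean zero and $\|e_i\|\leq C\ve_{i-1}^{4/3}$. Put $x_j=e^{\lambda_1(\tau_j-\tau_k)}\ve_j$. Then $x_{k-1}\leq\ve_{k-1}$, and \eqref{spec} gives
\[
x_j\leq C_2\ve_{k-1}+C_2\sum_{i=k}^{j-1}e^{-\lambda_1(\tau_i-\tau_k)/3}x_{i-1}^{4/3},
\]
with $C_2\geq1$ independent of $k$. If $\ve_{k-1}$ is below a constant independent of $k$, induction yields $x_j\leq2C_2\ve_{k-1}$ for all $j\geq k$. Such a $k$ exists by the first step. Then $\sum_{i\geq k} e^{\lambda_1(\tau_{i+1}-\tau_k)}\|e_i\|\leq C\ve_{k-1}^{4/3}$. By \eqref{spec} and dominated convergence in \eqref{duh}, $e^{\lambda_1\tau_j}u_j$ converges uniformly to an element
\begin{equation}\label{psi}
\psi=e^{\lambda_1\tau_k}\bigl(\Pi u_k+O(\ve_{k-1}^{4/3})\bigr)
\end{equation}
of the $\lambda_1$-eigenspace. Now \eqref{step} on $[t_j,t_{j+1}]$ gives the expansion of $U$. Lemma \ref{lem:grad} with $L=1$ gives the bound for $|D\vp|$.

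To obtain $\psi\neq0$, take a first eigenfunction $\psi_1$ and initial data $f(\cdot,0)=\delta\psi_1+c_\delta$. Here $\delta$ is small, and $c_\delta\to0$ is chosen so that the area equals that of a fixed slice. These graphs are mean convex. The times $t_j$ and all constants above can be chosen independently of $\delta$. For small $\delta$ we may therefore use one fixed $k$ in \eqref{psi}, and $\ve_{k-1}=O(\delta)$. Proposition \ref{pro:heat} with $t_0=0$ gives $e^{\lambda_1\tau_k}\Pi u_k=\Pi U(\cdot,0)+O(\delta^{4/3})$. Hence $\psi=\delta\psi_1+o(\delta)\neq0$. This proves (2).

\subsubsection{The last step: second derivatives}
Assume $hh''=O(h'^2)$, that is, $p'\leq Cp^2$ along the flow. Then $\log p$ is a Lipschitz function of $s$. So $p$ is comparable to $P(t_0)$ on $\Sigma_t$ for $|t-t_0|\leq3$. Theorem \ref{thm:lower} gives $\rho\geq cP(t)$ for $t\geq1$. By \eqref{E} and \eqref{ev},
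\[
\Box(\log\rho+f)\leq K+mp'-(\rho-mp)^2,
\]
which is negative where $\rho>CP(t)$. Since $f$ is bounded and $P$ is nondecreasing, we get $\rho\leq CP(t)$ with a larger $C$.

Fix $t_0\geq3$ and replace $(h,\sigma)$ by $(h/P(t_0),P(t_0)^2\sigma)$. This changes neither the warped metric, nor $|D\vp|$, nor the quantity in (4). The new metrics on $N$ have uniformly bounded geometry. On $[t_0-2,t_0]$ the functions $p^{\pm1}$, $p'$, $\rho^{\pm1}$, $\vp_t$ and $|D\vp|$ are now bounded independently of $t_0$. We apply interior estimates on balls of a fixed radius.

By \eqref{rho}, $\dv(\Ta D\vp)$ is bounded. At each time this bounds $D\vp$ in $C^\alpha$, and then $D^2\vp$ in $L^k$ for every finite $k$ \cite[Theorems 13.1 and 9.11]{GT}. Since $\vp_t$ is bounded, interpolation shows that $D\vp$ is also H\"older continuous in time. By \eqref{coord}, $\Box S=VS$ is uniformly parabolic, with bounded drift and with right side bounded in $L^{m+1}$. The Krylov--Safonov estimate \cite[Chapter VII]{Lie} bounds $S$, and hence $\rho$, in a parabolic H\"older norm. The Schauder estimate for $\ts^{ij}\vp_{ij}=mp-\rho/\Ta$ then gives $|D^2\vp|\leq C$ on $[t_0-1,t_0]$.

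Differentiating \eqref{scalar}, we now find that $u=D\vp$ satisfies
\[
|\rho^2u_t-\ts^{ij}u_{ij}|\leq C(|Du|+|u|),
\]
with H\"older continuous leading coefficients. The interior $W^{2,1}_k$ estimate \cite[Chapter VII]{Lie} with $k>m+2$ yields
\[
\|D^2\vp(\cdot,t_0)\|\leq C\sup_{[t_0-1,t_0]}\eta .
\]
Together with \eqref{graph}, (1) and (2), this proves (4). The proof is complete.\qed

\section{Some Remarks}
Part (4) of Theorem \ref{thm:asym} is the only part with a hypothesis beyond \eqref{convex}. Some such hypothesis is needed.

\begin{pro}\label{pro:ex}
Let $0<\beta_j\leq1$ and $T_j\to\infty$. For every $N$ there is a function $h$ satisfying \eqref{convex}, \eqref{div} and $\sup h'=\prod_j(1+\beta_j)$ with the following property. For some starshaped, mean convex $\Sigma$ and some times $t_j\geq T_j$, a principal curvature $\kappa$ at a point of $\Sigma_{t_j}$ satisfies $|h\kappa/h'-1|>\beta_j/4$.
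\end{pro}
\begin{proof}
Start with $h=r$, that is $p\equiv1$, and with any starshaped, mean convex $\Sigma$ that is not a slice. We modify $p(z)$ inductively and recover $h$ from $d\log h=p\,dz$, $dr=h\,dz$. None of the resulting flows is ever a slice. Indeed, the difference between $\vp$ and a slice solution solves a linear parabolic equation with smooth coefficients, for which backward uniqueness holds \cite{LM60}.

Before step $j$, $p$ equals a constant $p_*$ for large $z$. Let $\vp$ be the current flow, $\beta=\beta_j$ and $T'=\max\{T_j,t_{j-1}\}$, where $t_0=0$. Choose a level $c\geq j$ in the range where $p=p_*$, above $\Sigma_{T'}$, and with $\int_0^cdz/p\geq j$. Modify $p$ so that it increases smoothly from $p_*$ to $(1+\beta)p_*$ on $[c,c+\delta]$ and is constant afterwards. The new flow $\vp^\delta$ agrees with $\vp$ until it reaches the level $c$. We claim that for some $\delta\in(0,1)$ the required inequality holds at a time $t_j\geq T'$.

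Suppose not. By \eqref{graph}, \eqref{scalar} and Theorem \ref{thm:lower}, the quantities $D\vp^\delta$, $D^2\vp^\delta$ and $(\vp^\delta_t)^{\pm1}$ are then bounded for $t\geq T'$, uniformly in $\delta$. Along a sequence $\delta\to0$ we have $\vp^\delta\to\vp^0$ and $D\vp^\delta\to D\vp^0$ locally uniformly. In particular $D\vp^0$ is continuous. For each $x$ and almost every $t$,
\begin{align*}
\Ta\vp^0_t&\geq\alpha_-:=\bigl(mp_*(1+\beta/4)\bigr)^{-1}&&\text{if }\vp^0<c,\\
\Ta\vp^0_t&\leq\alpha_+:=\bigl(mp_*(1+\beta)(1-\beta/4)\bigr)^{-1}&&\text{if }\vp^0>c .
\end{align*}
Note that $\alpha_+<\alpha_-$.

The equation $\vp^0(x,T(x))=c$ defines a Lipschitz function $T$. Suppose $T$ is differentiable at $x$ with $DT(x)\neq0$, and let $e=DT/|DT|$. Consider the derivative of $\vp^0(\cdot,T(x))$ at $x$ in the direction $e$. The side on which $T$ increases gives $-\Ta D_e\vp^0\geq\alpha_-|DT|$. The other side gives $-\Ta D_e\vp^0\leq\alpha_+|DT|$. This is impossible, so $T$ is constant. But then $\vp^0=\vp$ up to time $T$, and $\vp(\cdot,T)\equiv c$ is a slice. This contradiction proves the claim.

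Later steps do not change the flow up to time $t_j$. The limiting function $h$ is defined on all of $\R^+$, and it satisfies \eqref{div} because $dr/(hh')=dz/p$.
\end{proof}

\begin{enumerate}
\item With $\beta_j=1$, the rescaled metrics converge to $\sigma$, but the first conclusion of Theorem \ref{thm:asym}(4) fails. With $\beta_j=2^{-j}$ and $T_j=4^j$, $h'$ is bounded and the metrics converge exponentially, but $\frac h{h'}h^i_j-\delta^i_j$ does not decay exponentially.
\item We do not know whether $\frac h{h'}h^i_j\to\delta^i_j$, without a rate, whenever \eqref{convex} holds and $h'$ is bounded.
\item When $hh''$ is comparable to $h'^2$, the papers \cite{Sch17,Sch19} give explicit rates of umbilicity under their assumptions on $N$ and $h'''$. Theorem \ref{thm:asym}(4) does not recover those rates.
\end{enumerate}

\end{document}
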